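\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{The Size of a Split Tree: Variance and Phase Transition for Arbitrary Split Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n$ be the number of vertices in a random split tree with $n$ balls. Holmgren proved that $\E N_n=\alpha n+o(n)$ and $\Var N_n=o(n^2)$ in the non-lattice case. We find the second-order behaviour of $N_n$ without any regularity assumption on the split vector. We expand $N_n$ in a series over the roots of a characteristic equation, and show that the variance has growth exponent $\max(1,2\rho)$, where $\rho$ is the supremum of the real parts of the roots that contribute to the fluctuations. If $\rho\le\frac12$, then $N_n$ is asymptotically normal. The converse holds for the central limit theorem conditioned on the split vector of the root. It also holds unconditionally for absolutely continuous, finitely supported and lattice splits. We show by an example that the unconditional converse is false in general.
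\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

Split trees were introduced by Devroye \cite{Dev} as a common model for search trees, tries and related data structures. The parameters are integers $b\ge2$, $s\ge1$, $0\le s_0\le s$ and $s_1\ge0$ with
\[
\kappa:=s_0+bs_1\le s+1,
\]
and a random probability vector $\V=(V_1,\dots,V_b)$. After a random permutation we may take $\V$ exchangeable, and we write $V=V_1$. We always assume that $\Pb(0<V<1)>0$.

Every vertex $v$ of the infinite $b$-ary tree carries an independent copy $\V_v$ of $\V$, the copy at the root being $\V$ itself. The root receives $n$ balls. If $v$ receives $n_v\le s$ balls, it keeps them. Otherwise it keeps $s_0$ balls, hands $s_1$ to each child, and distributes the other $n_v-\kappa$ among its children multinomially with probabilities $\V_v$. The split tree consists of the vertices with $n_v>0$, and $N_n$ is their number.

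\subsection{Notation}

Put $a_n=\E N_n$, $w_n=\Var N_n$ and $Z_n=(N_n-a_n)/\sqrt{w_n}$. Let $I_1,\dots,I_b$ be the numbers of balls received by the children of the root. Thus $I_1$ is distributed as $s_1+B_{n-\kappa}$, where $B_n$ is $\mathrm{Bin}(n,V)$ given $V$. We have $N_0=0$, $N_n=1$ for $1\le n\le s$, and
\begin{equation}\label{rec}
N_n=1+\sum_{i=1}^bN^{(i)}_{I_i}\qquad(n>s),
\end{equation}
where the subtrees are independent given $(\V,I_1,\dots,I_b)$. With $\xi_n=1+\sum_ia_{I_i}-a_n$ and $g_n=\E\xi_n^2$, this gives
\begin{equation}\label{recvar}
a_n=1+b\,\E a_{I_1},\qquad w_n=g_n+b\,\E w_{I_1}\qquad(n>s).
\end{equation}

Let $|v|$ be the depth of $v$, and let $L_v$ be the product of the components of the split vectors along the path from the root to $v$. Let $\Delta$ be the size-biased component, defined by $\E f(\Delta)=b\,\E[Vf(V)]$. Let $X_1,X_2,\dots$ be independent copies of $-\ln\Delta$, and put $S_l=X_1+\dots+X_l$ and $\mu=\E X_1$. Then
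\begin{equation}\label{many}
\E\sum_{|v|=l}L_vf(-\ln L_v)=\E f(S_l).
\end{equation}
We call $V$ \emph{lattice} if $X_1$ is concentrated on the multiples of some positive number.

We write $\nabla y_n=y_{n+1}-y_n$, and $Y_n=O_{L^p}(y_n)$ for $\|Y_n\|_p=O(y_n)$. The positive constants $c,C,K$ may change from line to line. In Sections \ref{fund} and \ref{proofs}, $\eps>0$ is arbitrarily small.

\subsection{Earlier results on the number of vertices}

For non-lattice $V$ with $0<V<1$ a.s., Holmgren \cite{Hol} proved that
\begin{equation}\label{old}
\E N_n=\alpha n+o(n),\qquad \Var N_n=o(n^2).
\end{equation}
Holmgren, Ischebeck and Janson \cite{HIJ} recently extended this to lattice splits and to additive functionals, and gave formulas for the constant. Their bound on the variance is still $o(n^2)$. They conjecture \cite[Remark 2.4]{HIJ} that asymptotic normality is typical, possibly with a periodic variance.

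Limit laws are known for particular trees. The size of a trie is asymptotically normal; see \cite{Jan} and the references there. The size of an $m$-ary search tree is asymptotically normal for $3\le m\le26$ but not for $m\ge27$; see \cite{CH}.

The closest general results concern continuous fragmentation trees, in which there are no balls. Dean and Majumdar \cite{DM} predicted, and Janson and Neininger \cite{JN} proved, a phase transition that occurs when roots of a characteristic equation cross the line $\Re z=\frac12$. Iksanov, Kolesko and Meiners \cite{IKM} extended this to Crump--Mode--Jagers processes. We take from these papers the role of that line, and the idea of expanding the fluctuations over the roots. Their hypotheses leave only finitely many relevant roots. For a general split tree there may be infinitely many, and they may cluster or approach the critical line. Moreover, $s_0$ and $s_1$ destroy the exact scaling of the continuous model.

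\subsection{The characteristic equation}

For $\Re z>0$ let
\[
M(z)=\sum_{i=1}^bV_i^z,\qquad m(z)=\E M(z),
\]
and let $M_v$ be the copy of $M$ at $v$. A \emph{root of the characteristic equation}, or simply a root when no confusion can arise, is a solution of $m(\lambda)=1$ with $\Re\lambda>0$. On the real axis $m$ is strictly decreasing and $m(1)=1$, so every root has $\Re\lambda\le1$.

The numbers $r_n=a_n-b\,\E a_{B_n}$ are bounded (Lemma \ref{smooth}). For $0<\Re z<2$ we may therefore define
\[
R^*(z)=\sum_{n\ge2}r_n\frac{\Gamma(n-z)}{n!},\qquad F(z)=\frac{R^*(z)}{1-m(z)},
\]
and
\[
\Phi(z)=F(z)\big(M(z)-m(z)\big).
\]
For example, if $s=1$ and $s_0=s_1=0$, then $r_n=1$ for $n\ge2$ and $R^*(z)=\Gamma(2-z)/z$, which has no zeros.

The function $\Phi$ is meromorphic with values in $L^\infty$. We call its poles the \emph{active} roots, and put
\[
\rho=\sup\{\Re\lambda:\lambda\text{ is active}\},
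\]
with $\rho=0$ if there are none. A simple root $\lambda$ is active exactly when $R^*(\lambda)\ne0$ and $\Pb(M(\lambda)\neq1)>0$. If $\lambda$ is a root with $\Re\lambda=1$, then $V^\lambda=V$ a.s., so $\lambda$ is simple and not active.

Finally, for $\Re z>\frac12$ let
\[
\Xi(z)=\sum_vL_v^z\big(M_v(z)-m(z)\big).
\]
The terms are orthogonal, so $\Xi$ is analytic with values in $L^2$, and
\begin{equation}\label{Xinorm}
\|F(z)\Xi(z)\|_2^2=\frac{\|\Phi(z)\|_2^2}{1-m(2\Re z)}.
\end{equation}
At a root, $1+\Xi(\lambda)$ is the limit of Biggins' martingale $\sum_{|v|=l}L_v^\lambda$ \cite{Big}.

\section{Main Results}

Besides $\Pb(0<V<1)>0$, we make a single assumption.

\medskip\noindent\textbf{(A1)} \emph{If $s=1$, then $s_0=s_1=0$.}\medskip

\noindent It removes only the two deterministic cases $N_n=n$ and $N_n=2n-1$.

\begin{thm}\label{T1}
For almost every $\beta\in(0,1)$,
\begin{equation}\label{mean}
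\E N_n=n+\sum_{\Re\lambda>\beta}\Res_{z=\lambda}F(z)n^z+O(n^\beta).
\end{equation}
For almost every $\beta\in(\frac12,1)$,
\begin{equation}\label{fluct}
N_n-\E N_n=\sum_{\Re\lambda>\beta}\Res_{z=\lambda}F(z)\Xi(z)n^z+O_{L^2}(n^\beta).
\end{equation}
The series are limits of sums over the roots with $|\Im\lambda|<T_k$, for a sequence $T_k\to\infty$ that does not depend on $n$.
\end{thm}

By \eqref{Xinorm}, only active roots contribute to \eqref{fluct}. The first term of \eqref{mean} and the root $1$ together give $\alpha n$, where
\[
\alpha=1+\frac1\mu\sum_{n\ge2}\frac{r_n}{n(n-1)}.
\]

\begin{thm}\label{T2}
We have $\Var N_n\ge cn$ for all large $n$, and
\[
\limsup_{n\to\infty}\frac{\ln\Var N_n}{\ln n}=\max(1,2\rho).
\]
\end{thm}

The next theorem is our main result.

\begin{thm}\label{T3}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\rho\le\frac12$.
\item[(ii)] $\Var N_n=O(n\ln^Kn)$ for some $K$.
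\item[(iii)] $\E(e^{i\theta Z_n}\mid\V)\to e^{-\theta^2/2}$ in probability for every real $\theta$.
\end{enumerate}
In particular, $Z_n\stackrel d\to N(0,1)$ whenever $\rho\le\frac12$. If $\rho<\frac12$, then
\begin{equation}\label{linear}
\Var N_n=n\varpi(\ln n)+o(n),
\end{equation}
where $\varpi$ is a positive constant for non-lattice $V$, and a positive continuous periodic function for lattice $V$.
\end{thm}

It is natural to ask whether the conditioning in (iii) can be dropped.

\begin{thm}\label{T4}
(a) Suppose that $V$ has a density, or takes finitely many values, or is lattice. Then $Z_n\stackrel d\to N(0,1)$ if and only if $\rho\le\frac12$.

(b) There is a split tree with $\rho\ge\frac34$ for which $Z_n\stackrel d\to N(0,1)$.
\end{thm}

We do not determine the power of the logarithm when $\rho=\frac12$, nor whether the upper limit in Theorem \ref{T2} is always a limit. We end the section with two corollaries.

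\begin{cor}\label{C1}
If no root satisfies $\frac12<\Re\lambda<1$, or if $\V$ is a random permutation of a fixed vector, then $N_n$ is asymptotically normal for all $s,s_0,s_1$ satisfying (A1).
\end{cor}

\begin{cor}\label{C2}
(a) If $\limsup_{\tau\to\infty}|m(1+i\tau)|<1$, and in particular if the law of $V$ has an absolutely continuous component, then for some $\delta>0$,
\[
\E N_n=\alpha n+O(n^{1-\delta}),\qquad\Var N_n=O(n^{2-\delta}).
\]
(b) There is a non-lattice split tree with $0<V<1$ and $\rho=1$. Hence the exponent $2$ in \eqref{old} cannot be lowered.
\end{cor}

Part (a) verifies, for these splits, the error term that is taken as assumption (A3) in \cite{Hol}.

\begin{rem}
The number of leaves, and the number of fringe subtrees equal to a given tree, satisfy \eqref{rec} for large $n$ with the term $1$ removed. The proofs use only such a recursion, finite fourth moments, that $N_0=0$ and $N_1$ is constant, and that $w_n>0$ for all large $n$. So Theorems \ref{T1}--\ref{T3} and \ref{T4}(a) also hold for these counts, provided their variance is eventually positive. The first term of \eqref{mean} becomes $a_1n$.
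\end{rem}

\section{Some Fundamental Results on the Mean}\label{fund}

If $\kappa>0$, then $I_i<n$ and $N_n$ is bounded for each $n$. If $\kappa=0$, the height exceeds $l$ with probability at most $n^2m(2)^l$. So all moments of $N_n$ are finite. In both cases $b\,\Pb(I_1=n)<1$ for $n>s$. We shall often use the binomial estimates
\begin{equation}\label{binom}
\begin{aligned}
\E\big(|I_i-nV_i|^p\mid\V\big)&\le C(1+nV_i)^{p/2},\\
\E\big((1+I_i)^\gamma\mid\V\big)&\le C(1+nV_i)^\gamma,
\end{aligned}
\end{equation}
valid for fixed $p\ge1$ and real $\gamma$, and their analogues for $B_n$ and for Poisson variables. We also use the identity
\begin{equation}\label{diff}
\nabla^j\,\E y_{k+B_n}=\E\big[V^j(\nabla^jy)_{k+B_n}\big],
\end{equation}
where the difference on the left is taken in $n$.

\begin{Lemma}\label{contract}
Let $j\ge0$, $K\ge0$, $j+\beta>0$, and let $\theta>0$ satisfy $\theta\,m(j+\beta)<1$. If
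\[
|y_n|\le\theta b\,\E\big[V^j|y_{I_1}|\big]+Cn^\beta\ln^Kn
\]
for all large $n$, then $y_n=O(n^\beta\ln^Kn)$.
\end{Lemma}

\begin{proof}
By \eqref{binom} and dominated convergence, $b\,\E[V^j(1+I_1)^\beta]\sim m(j+\beta)n^\beta$. Put $u_n=(1+n)^\beta\ln^K(2+n)$. There are $\theta'<1$ and $n_0$ such that $\theta b\,\E[V^ju_{I_1}]\le\theta'u_n$ for $n\ge n_0$. If the maximum of $|y_k|/u_k$ over $k\le n$ is attained at some $k\ge n_0$, it is therefore at most $C/(1-\theta')$.
\end{proof}

Let $\Pi_x$ be Poisson with mean $x$, and put
\[
A(x)=\E a_{\Pi_x},\qquad R(x)=\E r_{\Pi_x}=A(x)-b\,\E A(xV).
\]
Since $r_0=r_1=0$, both $A(x)-x$ and $R(x)$ are $O(x^2)$ at the origin.

\begin{Lemma}\label{smooth}
The sequences $\nabla a_n$ and $r_n$ and the function $A'$ are bounded. For $j\ge1$,
\[
A^{(j)}(x)=O\big((1+x)^{1-j+\eps}\big),\qquad R^{(j)}(x)=O\big((1+x)^{-j+\eps}\big).
\]
Moreover, $a_n=A(n)+O(n^\eps)$ and $\nabla a_n=A'(n)+O(n^{-1/2+\eps})$.
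\end{Lemma}

\begin{proof}
By \eqref{recvar} and \eqref{diff}, $\nabla^ja_n=b\,\E[V^j\nabla^ja_{I_1}]$ for $n>s$ and $j\ge1$. For $j=1$ this expresses $\nabla a_n$ as a weighted average of earlier values, so $\nabla a_n$ is bounded. Lemma \ref{contract} gives $\nabla^ja_n=O(n^{1-j+\eps})$. Next, for $n>s$ and $j\ge0$,
\[
\nabla^jr_n=\mathbf 1_{j=0}+b\,\E\big[V^j\big(\nabla^ja_{s_1+B_{n-\kappa}}-\nabla^ja_{B_n}\big)\big].
\]
We can couple so that both indices lie in $[B_{n-\kappa},B_{n-\kappa}+\kappa]$. Thus $r_n=O(1)$, and $\nabla^jr_n=O(n^{-j+\eps})$ by \eqref{binom}. The bounds on the derivatives follow from $A^{(j)}(x)=\E\nabla^ja_{\Pi_x}$ and the same formula for $R$.

Treating $y\ge x/2$ and $y<x/2$ separately, we get
\begin{equation}\label{taylor}
|A'(y)-A'(x)|\le C|y-x|(1+x)^{\eps-1}\qquad(x,y\ge0),
\end{equation}
and the same inequality for $\nabla a$. A Taylor expansion of $a_{\Pi_n}$ and of $\nabla a_{\Pi_n}$ about $n$ proves the last two claims.
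\end{proof}

The fluctuation caused by the first split vector is described by
\[
D(x)=\sum_iA(xV_i)-b\,\E A(xV).
\]
It satisfies $|D(x)|\le Cx^2$ and $|D'(x)|\le C$. Expand $a_{I_i}$ about $nV_i$, using Lemma \ref{smooth}, \eqref{taylor} and \eqref{binom}, and subtract the mean. This gives
\begin{equation}\label{xi}
\xi_n=D(n)+\Lambda_n+O_{L^4}(n^\eps),\qquad
\Lambda_n=\sum_iA'(nV_i)\big(I_i-\E(I_i\mid\V)\big).
\end{equation}
Here $\E(\Lambda_n\mid\V)=0$ and $\|\Lambda_n\|_4=O(\sqrt n)$. By the multinomial covariance formula,
\begin{equation}\label{Lambda}
\frac{\E\Lambda_n^2}{n-\kappa}=\E A'(n\Delta)^2-\E\Big(\sum_iV_iA'(nV_i)\Big)^2\le\Var A'(n\Delta).
\end{equation}

For $0<\Re z<2$ we have $R^*(z)=\int_0^\infty R(x)x^{-z-1}dx$. By Lemma \ref{smooth} and repeated integration by parts, $R^*(z)=O((1+|z|)^{-j})$ for every $j$, uniformly on closed substrips. For $1<\Re z<2$, the same transform takes $A(x)-x$ to $F$ and $D$ to $\Phi$. Mellin inversion gives
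\begin{equation}\label{inv}
A(x)=x+\frac1{2\pi i}\int_{(3/2)}F(z)x^zdz,\qquad D(x)=\frac1{2\pi i}\int_{(3/2)}\Phi(z)x^zdz,
\end{equation}
where $(\sigma)$ denotes the line $\Re z=\sigma$. The next lemma replaces the usual smoothness assumption on $V$.

\begin{Lemma}\label{roots}
For $0<\eps<\frac14$ there is $K$ with the following properties.
\begin{enumerate}
\item[(i)] Every set $\{\Re z\ge\eps,\ |\Im z-\tau|\le1\}$ contains at most $K$ roots, counted with multiplicity.
\item[(ii)] Let $G$ be $F$ or $\Phi$, and let $\mathcal P$ be its set of poles. For every $j$,
\[
\|G(z)\|_\infty\le C_j(1+|z|)^{-j}\min\big(1,\operatorname{dist}(z,\mathcal P)\big)^{-K}\qquad(\eps\le\Re z\le\tfrac32).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $x_0\ge2$ so large that the disc with centre $x_0+i\tau$ and radius $x_0-\eps/4$ contains the box $\{\eps/2\le\Re z\le2,\ |\Im z-\tau|\le2\}$ in its interior. On the disc $|1-m|\le1+b$, and at its centre $|1-m|\ge1-m(2)>0$. Jensen's formula bounds the number of roots in any smaller concentric disc, uniformly in $\tau$. This proves (i).

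Choose such a smaller disc that still has the box in its interior, and divide $1-m$ by the Blaschke product of the roots in it. Harnack's inequality, applied to the logarithm of the modulus of the quotient, shows that $|1-m(z)|\ge c\prod|z-\lambda|$ on the box. The product has at most $K$ factors.

Given $z$, some circle about $z$ with radius in $[\eps/4,\eps/2]$ stays at distance at least $c$ from all roots. On that circle $\|G\|_\infty\le C_j(1+|z|)^{-j}$. Multiply $G$ by the monic polynomial whose zeros are the poles inside the circle, with their orders. The maximum principle gives (ii).
\end{proof}

Call $\beta\in(0,1)$ \emph{regular} if $|\Re\lambda-\beta|\ge c(1+|\lambda|)^{-2}$ for some $c>0$ and all roots $\lambda$. By (i) and the Borel--Cantelli lemma, almost every $\beta$ is regular. By (i) there are also $T_k\to\infty$ such that the lines $\Im z=\pm T_k$ stay at a fixed distance from the roots with $\Re\lambda\ge\beta/2$. The residue theorem and (ii) now give, for regular $\beta$ and $x\ge1$,
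\begin{equation}\label{shift}
\frac1{2\pi i}\int_{(3/2)}G(z)x^zdz=\sum_{\Re\lambda>\beta}\Res_{z=\lambda}G(z)x^z+O(x^\beta).
\end{equation}
By \eqref{Xinorm}, this also holds in $L^2$ for $G=F\Xi$ when $\beta>\frac12$.

\section{Proofs of the Main Results}\label{proofs}

\subsection{Proof of Theorem \ref{T1}}

Formula \eqref{mean} follows from Lemma \ref{smooth}, \eqref{inv} and \eqref{shift}. Let $D_v$ be the copy of $D$ at $v$, and put
\begin{equation}\label{Y}
Y(x)=\sum_vD_v(xL_v)=\frac1{2\pi i}\int_{(3/2)}F(z)\Xi(z)x^zdz.
\end{equation}
The terms of the sum are orthogonal, $D'$ is bounded and $\sum_v\E L_v^2<\infty$. So the sum converges in $L^2$, and $\|Y(x)-Y(y)\|_2\le C|x-y|$. The second equality comes from summing \eqref{inv} level by level.

Let $\mathcal E_n=N_n-a_n-Y(n)$ and $y_n=\E\mathcal E_n^2$. For $n>s$,
\[
\mathcal E_n=\big(\xi_n-D(n)\big)+\sum_i\big(Y^{(i)}(I_i)-Y^{(i)}(nV_i)\big)+\sum_i\mathcal E^{(i)}_{I_i}.
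\]
The first two terms are $O_{L^2}(\sqrt n)$. The summands of the third are conditionally independent and centred. Hence $y_n\le(1+\delta)b\,\E y_{I_1}+C_\delta n$ for every $\delta>0$, and Lemma \ref{contract} gives
\begin{equation}\label{NY}
N_n-a_n=Y(n)+O_{L^2}(n^{1/2+\eps}).
\end{equation}
Now \eqref{fluct} follows from \eqref{shift}.\qed

\subsection{Proof of Theorem \ref{T2}}

Suppose first that $w_n=0$ for all $n$. Two components of $\V$ are simultaneously positive with positive probability. So $a_{s_1+k}+a_{s_1+l}$ depends only on $k+l$ when $k+l$ is large, and $a_k$ is affine for $k\ge s_1$. It is not constant, since $N_n\ge n/s$. As $a_1=\dots=a_s$, we must have $s=1$ or $s_1=s$, and the latter also forces $s=1$. By (A1), $s_0=s_1=0$. But then $a_0=0$, $a_1=1$ and $a_2\ge3$, a contradiction. Thus $w_k>0$ for some $k>s$, and \eqref{recvar} gives $w_n>0$ for all $n\ge k+\kappa$.

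Put $z_n=n+\sqrt n-C_0$, with $C_0$ so large that $z_n\le0$ for $n<k+\kappa$. Since $m(\frac12)>1$, we have $b\,\E z_{I_1}\ge z_n$ for all $n$ beyond some $n_0>s$. Choose $c>0$ with $w_n\ge cz_n$ for $n\le n_0$. As $w_n\ge b\,\E w_{I_1}$ and $b\,\Pb(I_1=n)<1$, induction gives $w_n\ge cz_n$ for all $n$.

Let $\max(\rho,\frac12)<\beta<\frac32$. Moving the line in \eqref{inv} to $(\beta)$ gives $\|D(x)\|_2=O(x^\beta)$. So $g_n=O(n^{2\beta})$ by \eqref{xi}, and $w_n=O(n^{2\beta})$ by Lemma \ref{contract}.

Conversely, let $w_n=O(n^{2\beta})$ with $\frac12<\beta<1$. Since $g_n\le w_n$ and $D'$ is bounded, \eqref{xi} gives $\|D(x)\|_2=O(x^\beta)$. The Mellin transform $\Phi$ of $D$ is then analytic for $\beta<\Re z<2$, so $\rho\le\beta$.\qed

\subsection{Proof of Theorem \ref{T3}}

\subsubsection{Lemmas for Theorem \ref{T3}}

Extend $w_n$ to a function $w(x)$, $x\ge0$, by linear interpolation, and put
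\[
h(t)=e^{-t}w(e^t),\qquad q(t)=h(t)-\E h(t-X_1),\qquad d(t)=e^{-t/2}D(e^t).
\]
The functions $h$ and $q$ vanish for $t\le0$, and
\begin{equation}\label{renew}
h(t)=\sum_{l\ge0}\E q(t-S_l).
\end{equation}
By Theorem \ref{T2}, $h(t)\ge c$ for large $t$. In the following four lemmas we assume that $\rho\le\frac12$. They are proved in Section \ref{lemproofs}.

\begin{Lemma}\label{L1}
We have $\|D(x)\|_\infty+x\|D'(x)\|_\infty=O(\sqrt x\ln^Kx)$, $\nabla w_n=O(n^\eps)$ and $\|N_n-a_n\|_4=O(\sqrt n\ln^Kn)$. With $n=\lfloor e^t\rfloor$,
\begin{equation}\label{q}
q(t)=\|d(t)\|_2^2+e^{-t}\,\E\Lambda_n^2+O(e^{-t/3}).
\end{equation}
\end{Lemma}

\begin{Lemma}\label{L2}
We have $q(t)=\|d(t)\|_2^2+O(t^{-1/2})$.
\end{Lemma}

The third lemma is the main step. It says that the first split accounts for a vanishing share of the variance, however the roots accumulate on the critical line.

\begin{Lemma}\label{L3}
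For large $t$ we have $|q(t)|\le t^{-1/4}h(t)$.
\end{Lemma}

\begin{Lemma}\label{L4}
With $j=\lfloor t^{1/10}\rfloor$, we have $\E|h(t-S_j)-h(t)|=o(h(t))$.
\end{Lemma}

\subsubsection{Proof of the equivalences}

Lemma \ref{L1} shows that (i) implies (ii), and Theorem \ref{T2} gives the converse.

Assume (i). Let $t=\ln n$ and $j=\lfloor t^{1/10}\rfloor$. Let $\mathcal F$ be generated by the $\V_v$ with $|v|<j$ and the $n_v$ with $|v|\le j$. If $N^{(v)}$ is the size of the subtree at $v$, then
\begin{equation}\label{decomp}
N_n-a_n=\big(\E(N_n\mid\mathcal F)-a_n\big)+\sum_{|v|=j}\big(N^{(v)}-a_{n_v}\big).
\end{equation}
Given $\mathcal F$, the summands are independent and centred, with total variance $\Sigma=\sum_{|v|=j}w_{n_v}$.

By \eqref{binom} and induction, $\E|n_v-nL_v|\le Cj\sqrt n$ for $|v|=j$. Also $b^j=n^{o(1)}$. So Lemma \ref{L1} allows us to replace $w_{n_v}$ by $w(nL_v)$, with total error $O_{L^1}(n^{2/3})$. By \eqref{many} and Lemma \ref{L4},
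\[
\E|\Sigma-w_n|\le n\,\E|h(t-S_j)-h(t)|+O(n^{2/3})=o(w_n).
\]
In particular, the first term in \eqref{decomp} has variance $w_n-\E\Sigma=o(w_n)$. Furthermore,
\[
\sum_{|v|=j}\E\big(N^{(v)}-a_{n_v}\big)^4\le Ct^K\,\E\sum_{|v|=j}n_v^2\le Ct^K\big(n^2m(2)^j+n^{5/3}\big)=o(w_n^2).
\]
Lyapunov's theorem, applied conditionally, gives $\E(e^{i\theta Z_n}\mid\mathcal F)\to e^{-\theta^2/2}$ in $L^1$. This proves (iii).

Now assume $\rho>\frac12$, and fix $\gamma\in(\frac12,\rho)$. By Theorem \ref{T2}, $w_n/n^{2\gamma}$ is unbounded. Along its record indices $n$ we have
\begin{equation}\label{record}
w_n/n^{2\gamma}\to\infty,\qquad w_k\le(k/n)^{2\gamma}w_n\quad(k\le n).
\end{equation}
By \eqref{xi}, $\E\Var(\xi_n\mid\V)=O(n)$. So along these indices, $\Var(Z_n\mid\V)\le M(2\gamma)+o_p(1)$. Every characteristic function of a law with variance $\sigma^2$ has squared modulus at least $1-\theta^2\sigma^2$. Hence (iii) would imply $e^{-\theta^2}\ge1-\theta^2M(2\gamma)$ a.s., and letting $\theta\to0$ we would get $M(2\gamma)\ge1$ a.s. This contradicts $m(2\gamma)<1$.\qed

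\subsubsection{Proof of \eqref{linear}}

We use the key renewal theorem \cite[Chapter XI]{Fel} in the following form. If $f$ is continuous and $f(t)=O(e^{-c|t|})$, then as $t\to\infty$ the sum $\sum_l\E f(t-S_l)$ converges in the non-lattice case, and differs by $o(1)$ from a continuous periodic function in the lattice case, the period being the span of $X_1$.

Differentiating the definition of $R$ gives
\begin{equation}\label{Aprime}
A'(x)=\E A'(x\Delta)+R'(x).
\end{equation}
So $A'(e^t)-1=\sum_l\E R'(e^{t-S_l})$, and the theorem applies to this sum.

By Lemma \ref{L1},
\[
\sum_iV_iA'(nV_i)=D'(n)+A'(n)-R'(n)=A'(n)+O(n^{-1/3}).
\]
Put $\tilde h(t)=h(t)+A'(e^t)^2-1$. Then \eqref{Lambda} and \eqref{q} give
\[
\tilde h(t)-\E\tilde h(t-X_1)=\|d(t)\|_2^2+O(e^{-t/3})\qquad(t\to\infty).
\]
When $\rho<\frac12$, moving the line in \eqref{inv} shows that $\|d(t)\|_2=O(e^{-ct})$. As $t\to-\infty$, $\tilde h(t)=O(e^t)$. So the renewal theorem applies to $\tilde h$ as well. Subtracting $A'(e^t)^2-1$ gives \eqref{linear}, and $\varpi>0$ by Theorem \ref{T2}.\qed

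\subsubsection{Proofs of the lemmas}\label{lemproofs}

\begin{proof}[Proof of Lemma \ref{L1}]
For the first bound, move the line in \eqref{inv} to $\Re z=\frac12+1/\ln x$ and use Lemma \ref{roots}. By \eqref{xi} it follows that $\|\xi_n\|_4=O(\sqrt n\ln^Kn)$.

Couple the first splits for $n$ and $n+1$ balls by sending one extra ball to child $i$ with probability $V_i$. Then $\xi_{n+1}-\xi_n$ is bounded. Its conditional mean given $(\V,I_1,\dots,I_b)$ is $\sum_iV_i\nabla a_{I_i}$ minus the expectation of this sum. By Lemma \ref{smooth}, \eqref{taylor} and \eqref{binom}, this conditional mean equals
\[
D'(n)+O_{L^2}(n^{-1/2+\eps})=O_{L^2}(n^{-1/2+\eps}).
\]
Hence $\nabla g_n=2\,\E[\xi_n(\xi_{n+1}-\xi_n)]+O(1)=O(n^{2\eps})$. Since $\nabla w_n=\nabla g_n+b\,\E[V\nabla w_{I_1}]$, Lemma \ref{contract} gives the bound on $\nabla w_n$.

That bound, \eqref{recvar} and \eqref{binom} show that
\[
e^tq(t)=w(e^t)-b\,\E w(e^tV)=g_n+O(n^{1/2+\eps}).
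\]
Now \eqref{q} follows from \eqref{xi}, because $D(n)$ and $\Lambda_n$ are orthogonal. In particular $q(t)=O(t^K)$. The walk spends an expected time $O(1+t)$ in $[0,t]$, so \eqref{renew} gives $w_n=O(n\ln^Kn)$.

Finally, let $y_n=\E(N_n-a_n)^4$. For every $\delta>0$, \eqref{rec} gives
\[
y_n\le(1+\delta)\Big(b\,\E y_{I_1}+3\,\E\Big(\sum_iw_{I_i}\Big)^2\Big)+C_\delta\E\xi_n^4,
\]
and Lemma \ref{contract} applies with $\beta=2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
By \eqref{q} and \eqref{Lambda}, it suffices to show that $\Var A'(e^{t-X_1})=O(t^{-1/2})$. Let $J=\lfloor\sqrt t\rfloor$ and $f=A'(e^{t-S_J})$, which is bounded. The $J$ variables $\E(f\mid X_l)-\E f$ have equal norms, and they are the projections of $f$ on mutually orthogonal subspaces. So $\Var\,\E(f\mid X_1)\le C/J$.

By \eqref{Aprime},
\[
\E(f\mid X_1)=A'(e^{t-X_1})-\sum_{l=1}^{J-1}\E\big(R'(e^{t-S_l})\mid X_1\big).
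\]
Since $|R'(x)|\le Cx^{-1/4}$ and $\E e^{S_l/2}=m(\frac12)^l$, the last sum is $O_{L^2}(e^{-t/5})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Put $\delta=t^{-1/2}$, $U=\sqrt t/4$ and $H=t^{1/10}$.

\emph{Step 1: on $[t-U,t]$, the function $d$ is close to a space of small dimension.}
There are $O(H)$ roots with $\Re\lambda\ge\frac14$ and $|\Im\lambda|\le H+2$, and $H/t=o(\delta)$. So every interval of length $\delta$ contains a point at distance at least $1/t$ from all their real and imaginary parts. Choose one such point $\sigma\in[\frac12-2\delta,\frac12-\delta]$. Choose also such points $y_0<y_1<\cdots$ with gaps at most $2\delta$, the first in $[-H-1,-H]$ and the last in $[H,H+1]$. Let $Q_k$ be the rectangle
\[
\sigma\le\Re z\le\tfrac12+\tfrac1t,\qquad y_{k-1}\le\Im z\le y_k.
\]
On its boundary, and on the line $\Re z=\frac12+\frac1t$, Lemma \ref{roots} gives $\|\Phi(z)\|_\infty\le C_jt^K(1+|z|)^{-j}$. Therefore, uniformly for $0\le u\le U$,
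\[
d(t-u)=\sum_k\frac1{2\pi i}\oint_{\partial Q_k}\Phi(z)e^{(z-1/2)(t-u)}dz+O_{L^\infty}(1/t).
\]
Indeed, the omitted parts with $|\Im z|\ge H$ contribute $O(t^KH^{1-j})$ for every $j$, and the left edge contributes $O(t^Ke^{-\sqrt t/2})$.

Only $O(H)$ rectangles contain a pole, and we discard the others. On $\partial Q_k$ write $z-\frac12=iy_k+\zeta$, so that $|\zeta|U\le1$. Expand $e^{-\zeta u}$ in a Taylor series up to degree $H$. We obtain
\begin{equation}\label{approx}
d(t-u)=\mathbf c\,\mathbf e(u)+O_{L^\infty}(1/t),\qquad
\mathbf e(u)=\Big(e^{-iy_ku}\frac{(u/U)^r}{r!}\Big)_{k,\;0\le r\le H}.
\end{equation}
Here $\mathbf e(u)$ is a column vector of dimension $p=O(H^2)$, with $|\mathbf e(u)|^2\le CH$ on $[0,U]$. The row vector $\mathbf c$ is a function of $\V$, with $|\mathbf c|\le t^{K+1}$. By the binomial theorem, $\mathbf e(u+u')=\mathcal T_u\mathbf e(u')$ for a group of matrices with $\|\mathcal T_u\|\le e^{|u|/U}$.

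\emph{Step 2: in this space, the value at $0$ is controlled by the values along the walk.}
We use a determinant argument known in regression theory as the elliptical potential lemma; see \cite{LW}. Take the walk independent of $\V$. Let $J=\lfloor U/(2\mu)\rfloor$, so that $\Pb(S_J\le U)\ge\frac12$, and let $\eta=t^{-2K-2}$. Put
\[
\mathbf e_l=\mathbf e(S_l),\qquad G_l=\eta\,\mathrm{Id}+\sum_{l<i\le J}\mathbf e_i\mathbf e_i^*,\qquad\ell_l=\mathbf e_l^*G_l^{-1}\mathbf e_l.
\]
Since $\det G_{l-1}=(1+\ell_l)\det G_l$, on the event $S_J\le U$ we have
\[
\sum_{l=1}^J\ln(1+\ell_l)=\ln\det(G_0/\eta)\le Cp\ln t.
\]
On this event at least half of the $\ell_l$ are thus at most $\lambda_t:=C'p\ln t/J=O(t^{-3/10}\ln t)$. So there is a deterministic $l$ for which the event $\{S_J\le U,\ \ell_l\le\lambda_t\}$ has probability at least $\frac14$.

By the Cauchy--Schwarz inequality, $|\mathbf c'\mathbf e_l|^2\le\ell_l\,\mathbf c'G_l\mathbf c'^*$ for every row vector $\mathbf c'$. Take $\mathbf c'=\mathbf c\,\mathcal T_{-S_l}$. On the event just described,
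\[
|\mathbf c\,\mathbf e(0)|^2\le\lambda_t\Big(e^2+\sum_{l<i\le J}|\mathbf c\,\mathbf e(S_i-S_l)|^2\Big).
\]
Take expectations, and use \eqref{approx} and the fact that $S_i-S_l$ is distributed as $S_{i-l}$. We get
\begin{equation}\label{predict}
\|d(t)\|_2^2\le C\lambda_t\Big(1+\sum_{i=1}^J\E\big[\|d(t-S_i)\|_2^2;\ S_i\le U\big]\Big).
\end{equation}

\emph{Step 3: conclusion.}
By \eqref{q}, $q(t)\ge-Ce^{-|t|/3}$ for all real $t$. The expected number of visits of the walk to a unit interval is bounded, so
\begin{equation}\label{negpart}
\sum_{l\ge0}\E q^-(t-S_l)\le C,\qquad\sum_{l\ge0}\E q^+(t-S_l)\le h(t)+C.
\end{equation}
By Lemma \ref{L2} and $J=O(\sqrt t)$, the sum in \eqref{predict} is at most $h(t)+C$. Since $h(t)\ge c$, another use of Lemma \ref{L2} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
We adapt the entropy proof that bounded harmonic functions on an abelian group are constant; see \cite{KV}. Let $J=\lfloor t^{1/5}\rfloor$. For $l\le J$ we have $\Pb(S_l>t/2)\le e^{-t/4}m(\frac12)^l\le e^{-t/5}$. Also $\E h(t-S_l)\le h(t)+C$ by \eqref{negpart}, and $h$ and $q$ are $O(t^K)$ on $(-\infty,t]$. So Lemma \ref{L3} gives
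\[
\sum_{l<J}\E|q(t-S_l)|\le CJt^{-1/4}h(t)=o(h(t)).
\]
Put $f=h(t-S_J)$ and $f_j=\E(f\mid X_1,\dots,X_j)$. By telescoping,
\begin{equation}\label{fj}
\E f\sim h(t),\qquad\E|f_j-h(t-S_j)|=o(h(t)).
\end{equation}

Reweight the law of $(X_1,\dots,X_J)$ by the density $f/\E f\le t^K$. The new law has relative entropy at most $K\ln t$ with respect to the old one. Relative entropy with respect to a product measure is superadditive over disjoint blocks of coordinates, and $f$ is symmetric. Hence the marginal on the first $j$ coordinates has relative entropy at most $K\ln t/\lfloor J/j\rfloor=o(1)$. This marginal has density $f_j/\E f$, so Pinsker's inequality gives $\E|f_j-\E f|=o(\E f)$. Together with \eqref{fj}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T4}(a)}

Let $\mathcal H$ be the span of the variables $M^{(j)}(\lambda)-m^{(j)}(\lambda)$, where $\lambda$ is a root with $\Re\lambda>\frac12$ and $j$ is less than its multiplicity. This space has finite dimension in each of the three cases. If $V$ has a density, there are finitely many such roots, by the Riemann--Lebesgue lemma. If $V$ is lattice, then $M$ is periodic and there are finitely many modulo the period. If $V$ takes finitely many values, so does $\V$.

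Put $\vartheta=1-\max_iV_i$. For $\Re\lambda>\frac12$, both $M(\lambda)-1$ and $M^{(j)}(\lambda)$, $j\ge1$, are $O(\sqrt\vartheta)$. At a root, $m^{(j)}(\lambda)=0$ when $j\ge1$ is less than the multiplicity. So every $\zeta\in\mathcal H$ satisfies $|\zeta|\le C_\zeta\sqrt\vartheta$.

Suppose that $\rho>\frac12$ and $Z_n\stackrel d\to N(0,1)$. Let $n$ run through the indices in \eqref{record}, and take a regular $\beta\in(\frac12,\gamma)$. The residues of $\Phi(z)n^z$ in $\Re z>\beta$ belong to $\mathcal H$. So by \eqref{xi} and \eqref{shift}, $\xi_n$ is within $O_{L^2}(n^\beta)$ of $\mathcal H$. As $g_n\le w_n$, a subsequence of $\xi_n/\sqrt{w_n}$ converges in $L^2$ to some real $\zeta\in\mathcal H$. Along a further subsequence, $(\V,\sum_iw_{I_i}/w_n)$ converges in distribution to $(\V,\sigma^2)$, where by \eqref{record}
\[
\sigma^2\le M(2\gamma)\le1-(2\gamma-1)\vartheta.
\]
The assumed normal limit implies that, uniformly in $k\le n$,
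\[
\E e^{i\theta(N_k-a_k)/\sqrt{w_n}}=e^{-\theta^2w_k/(2w_n)}+o(1).
\]
Hence \eqref{rec} yields $e^{-\theta^2/2}=\E\exp(i\theta\zeta-\theta^2\sigma^2/2)$. Both sides are entire in $\theta$. Taking $\theta=-iy$ with $y>0$, we get
\[
1=\E\exp\big(y\zeta-\tfrac12y^2(1-\sigma^2)\big)\le\E\exp\big(Cy\sqrt\vartheta-cy^2\vartheta\big).
\]
The last integrand is bounded uniformly in $y$. As $y\to\infty$ its expectation tends to $\Pb(\vartheta=0)<1$, a contradiction. The other direction is contained in Theorem \ref{T3}.\qed

\subsection{Proofs of the corollaries}

In Corollary \ref{C1}, the first hypothesis gives $\rho\le\frac12$, and the second gives $\Phi=0$.

In Corollary \ref{C2}(a), $V$ is non-lattice and $m'$ is bounded on $\Re z\ge\frac12$. So $1$ is the only root in some half-plane $\Re z>1-2\delta$, and Theorems \ref{T1} and \ref{T2} apply.

For (b), let $b=2$, $s=1$ and $s_0=s_1=0$. Let $\V$ be $(\frac12,\frac12)$ or a random permutation of $(\frac13,\frac23)$, each with probability $\frac12$. By Dirichlet's approximation theorem, there are $\tau_k\to\infty$ with $m(z+i\tau_k)\to m(z)$ locally uniformly. Hurwitz's theorem gives roots $\lambda_k=1+i\tau_k+o(1)$, and $\Re\lambda_k<1$ because $V$ is non-lattice. With probability $\frac12$ we have $M(\lambda_k)=2^{1-\lambda_k}\ne1$. Since $R^*$ has no zeros, these roots are active.\qed

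\section{A Normal Limit with a Large Variance}

We now prove Theorem \ref{T4}(b). The idea is to make the dominating term of \eqref{fluct} nearly Gaussian by arranging the fine structure of the split vector, and to repeat this at higher and higher frequencies.

Let $b=2$, $s=1$ and $s_0=s_1=0$, so that $R^*(z)=\Gamma(2-z)/z$. Let $\V$ be a random permutation of $(W,1-W)$, where $W$ has a law $\nu$ on $[\frac13,\frac23]$. The series $\Xi(z)$ converges in $L^2$ uniformly in $\nu$ and in $\Re z\ge\frac34$. By \eqref{Y} and Skorokhod's coupling, the law of $Y(x)$ is therefore continuous in the $L^2$ Wasserstein distance under weak convergence of $\nu$, uniformly for bounded $x$.

Call a variable $\chi\ne0$ \emph{$\eps$-normal} if it can be coupled with a centred Gaussian $G$ so that $\|\chi-G\|_2\le\eps\|\chi\|_2$. For complex $\chi$ we require $G$ to be rotation invariant. Call $\nu$ \emph{$\eps$-good} if
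\begin{itemize}
\item it has a density;
\item among the roots other than $1$, the largest real part exceeds $\frac34$ and is attained only by one pair $\lambda,\bar\lambda$ of simple roots;
\item $\Xi(\lambda)$ is $\eps$-normal.
\end{itemize}

\begin{Lemma}\label{step}
Let $\nu$ have a density, and let $0<\eps'<\eps<\frac1{100}$. There are laws $\nu_\tau$ that converge weakly to $\nu$ as $\tau\to\infty$ and are $\eps'$-good for large $\tau$.

If $\nu$ is $\eps$-good, then moreover, for all large $\tau$ and all $x\ge x_0(\nu,\eps)$, the corresponding variable $Y_\tau(x)$ is $C\eps$-normal and $\|Y_\tau(x)\|_2\ge x^{3/4}$. Here $C$ is an absolute constant.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Take small numbers $\eps_k\downarrow0$. The lemma, applied to the uniform law, gives an $\eps_1$-good law $\nu^1$. Given an $\eps_k$-good law $\nu^k$, take $x_k\ge x_0(\nu^k,\eps_k)$ with $x_k\uparrow\infty$, and let the lemma provide an $\eps_{k+1}$-good law $\nu^{k+1}$.

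By continuity, $\nu^{k+1}$ has a closed weak neighbourhood on which, for $x_k\le x\le x_{k+1}$, the variable $Y(x)$ is $2C\eps_k$-normal and $\|Y(x)\|_2\ge\frac12x^{3/4}$. We choose every later law in the interior of this neighbourhood.

A weak limit point of the $\nu^k$ lies in all these neighbourhoods. For that law, $Y(x)/\|Y(x)\|_2\stackrel d\to N(0,1)$ and $\|Y(x)\|_2\ge\frac12x^{3/4}$ for large $x$. By \eqref{NY}, $Z_n\stackrel d\to N(0,1)$ and $w_n\ge cn^{3/2}$. Theorem \ref{T2} gives $\rho\ge\frac34$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
\emph{Step 1: the phases.}
Let $\sigma=1-\delta$, with $\delta$ so small that $\sigma$ exceeds $\frac34$ and the real parts of all roots other than $1$. Let $\zeta$ be a complex variable, independent of $W$, with a smooth radial density of compact support. We choose it with $\E|\zeta|^2=1$ and within $L^2$ distance $\eps'/2$ of a standard complex Gaussian. Put $\gamma(u)=(1-u^{2\sigma}-(1-u)^{2\sigma})^{1/2}$.

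For small $\eta>0$ the equation
\begin{equation}\label{triangle}
W^\sigma e^{i\theta_1}+(1-W)^\sigma e^{i\theta_2}=1+\eta\gamma(W)\zeta
\end{equation}
has two solutions $(\theta_1,\theta_2)$, given by two nondegenerate triangles. Choose one by a fair coin. Given $W=u$, the pair has a density $\psi(u,\cdot,\cdot)$ with respect to the uniform law on the torus. This density is smooth in all three variables and invariant under $\theta\mapsto-\theta$. For integers $k$ put
\[
m_k(z)=\E\big[W^z\cos k\theta_1+(1-W)^z\cos k\theta_2\big].
\]
Then $m_0=m$, and $m_1(\sigma)=1$ by \eqref{triangle}.

If $\delta$ and then $\eta$ are small, we have $0<|\theta_i|\le C\sqrt\delta$. So $\cos\theta_i>0$, and since $W$ has a density, $\sigma$ is the only solution of $m_1(z)=1$ with $\Re z\ge\sigma$. It is simple. We claim that, again for small $\delta$ and $\eta$,
\begin{equation}\label{harm}
\E\big[W^\sigma|\cos k\theta_1|+(1-W)^\sigma|\cos k\theta_2|\big]<1\qquad(k\ge2).
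\end{equation}
For $k\le c/\sqrt\delta$ this follows from $0<\cos k\theta_i<\cos\theta_i$. For larger $k$ we use the law of cosines. As $\eta\to0$ and then $\delta\to0$, it shows that $|\theta_1|/\sqrt\delta$, as a function of $u$, converges in $C^1$ to
\[
\phi(u)=\Big(\frac{2(1-u)}u\big(-u\ln u-(1-u)\ln(1-u)\big)\Big)^{1/2},
\]
uniformly in $\zeta$. On $[\frac13,\frac23]$ we have $\phi'<0$. So the law of $|\theta_1|/\sqrt\delta$ converges in total variation to that of $\phi(W)$, which has a density. Consequently $\sup_{y\ge c}\E|\cos(y\phi(W))|<1$, and for $k>c/\sqrt\delta$ the left side of \eqref{harm} is at most $1-c'+O(\delta)$. This proves the claim.

As $\psi$ is smooth, $\sum_k\sup_{\Re z\ge1/2}|m_k(z)|<\infty$. Each $m_k$ tends to $0$ as $|\Im z|\to\infty$. We can thus fix $\sigma'\in(\frac34,\sigma)$ such that the only solutions of $m_k(z)=1$ with $\Re z\ge\sigma'$ are $z=1$ for $k=0$, and $z=\sigma$ for $k=\pm1$.

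\emph{Step 2: the new law.}
For integers $\tau$, let $\nu_\tau(du)$ be proportional to
\[
\psi\big(u,\tau\ln u,\tau\ln(1-u)\big)\,\nu(du).
\]
The curve $(\ln u,\ln(1-u))$ has nonvanishing curvature. By van der Corput's lemma and approximation in $L^1$,
\[
\int f(u)u^{iy_1}(1-u)^{iy_2}\,\nu(du)\to0\qquad\text{as }|y_1|+|y_2|\to\infty,
\]
uniformly for $f$ in a compact set of continuous functions. Expanding $\psi$ in a Fourier series, we obtain two facts.
\begin{enumerate}
\item[(a)] Under $\nu_\tau$, the triple $(W,\tau\ln W,\tau\ln(1-W))$, with the last two entries taken modulo $2\pi$, converges in distribution to $(W,\theta_1,\theta_2)$.
\item[(b)] The function $m^\tau$ belonging to $\nu_\tau$ satisfies $m^\tau(z)=\sum_km_k(z-ik\tau)+o(1)$, uniformly for $\frac12\le\Re z\le2$.
\end{enumerate}
In (b), all terms except the one with $k\tau$ nearest to $\Im z$ add up to $o(1)$. By Rouch\'e's theorem, the roots for $\nu_\tau$ in $\Re z\ge\sigma'$ are $1$, a simple root $\lambda_\tau=\sigma+i\tau+o(1)$, and its conjugate.

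Realise (a) by almost sure convergence, independently at every vertex. Then $\Xi_\tau\to\Xi$ in $L^2$, locally uniformly in $\Re z\ge\frac34$. By \eqref{triangle}, we also have
\[
\Xi_\tau(\lambda_\tau)\to\eta\sum_vL_v^\sigma\gamma(W_v)e^{i\Theta_v}\zeta_v\qquad\text{in }L^2,
\]
where $\Theta_v$ is the sum of the phases on the path to $v$. By rotation invariance, the $e^{i\Theta_v}\zeta_v$ are independent copies of $\zeta$, independent of all the $W_v$. By telescoping, $\sum_vL_v^{2\sigma}\gamma(W_v)^2=1$. Couple each of these copies with a standard complex Gaussian. We see that the limit has norm $\eta$, and lies within $\eta\eps'/2$ of a rotation invariant Gaussian that is independent of all the $W_v$. So $\nu_\tau$ is $\eps'$-good for large $\tau$.

\emph{Step 3: uniformity in $x$.}
Let $\nu$ be $\eps$-good with root $\lambda$. Fix $\beta\in(\frac34,\Re\lambda)$ larger than the real parts of all roots except $1,\lambda,\bar\lambda$. Fix $y_0$ such that $|m_1(z)|<\frac12$ when $\Re z\ge\beta$ and $|\Im z|\ge y_0$.

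In \eqref{Y}, move the contour to the line $\Re z=\beta$ for $|\Im z|\le\tau-y_0$, and to the line $\Re z=\sigma'$ for $|\Im z|\ge\tau-y_0$, with horizontal joins. By (b), $|1-m^\tau|$ is bounded below on this contour, uniformly in large $\tau$. The poles that we cross are $\lambda_\tau$, a simple root $\lambda'_\tau\to\lambda$, and their conjugates. Stirling's formula gives, for $x\ge1$,
\begin{align*}
Y_\tau(x)={}&2\Re\big(c'_\tau x^{\lambda'_\tau}\Xi_\tau(\lambda'_\tau)\big)+2\Re\big(c_\tau x^{\lambda_\tau}\Xi_\tau(\lambda_\tau)\big)\\
&+O_{L^2}(x^\beta)+O_{L^2}\big(\tau|c_\tau|x^{\sigma'}\big).
\end{align*}
Here $c_\tau$ and $c'_\tau$ are the residues of $F$. They satisfy $0<|c_\tau|\le e^{-\tau}$ and $c'_\tau\to c'\ne0$. The constant in the first error term depends only on $\nu$, and the constant in the second does not depend on $\tau$ or $x$.

By Step 2, for large $\tau$ the variables $\Xi_\tau(\lambda'_\tau)$ and $\Xi_\tau(\lambda_\tau)$ can be coupled with independent rotation invariant Gaussians, each with relative error at most $2\eps$. So the sum of the two main terms is $C\eps$-normal for every $x$, and its norm is comparable to
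\begin{equation}\label{size}
|c'|\,\|\Xi(\lambda)\|_2\,x^{\Re\lambda'_\tau}+\eta|c_\tau|x^{\Re\lambda_\tau}.
\end{equation}
For $x\ge x_0(\nu,\eps)$, the first error term is at most $\eps$ times the first term of \eqref{size}. As $\tau\to\infty$, the second error term is negligible against the second term of \eqref{size} when $x\ge\tau^{2/(\sigma-\sigma')}$, and it tends to $0$ uniformly for smaller $x$. Since $\Re\lambda>\frac34$, the lemma follows after increasing $x_0$.
\end{proof}

\end{document}
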